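\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\WW}{\mathcal W_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Convex, Wasserstein and Total Variation Gaussian Approximations for Non-stationary Time Series\\ of Nearly Linear Dimensionality}
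\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
General Gaussian approximation (GA) bounds on convex sets or in Wasserstein distance require the dimension $d$ to be smaller than $\sqrt n$, where $n$ is the sample size. We develop a GA theory that reaches $d=n/\mathrm{polylog}(n)$ for nonlinear non-stationary time series with geometrically decaying memory and sub-exponential projections. No density and no independence between coordinates is assumed. In this range the only obstruction to GA is skewness, measured by the Frobenius norm $\kappa_n$ of the third moment tensor of the standardized sum. After Gaussian noise of variance about $\sqrt d/n$ is added, GA holds on all Borel sets if and only if $\kappa_n\to0$. Without noise, and up to logarithms, the error on convex sets is at most $\kappa_n+\sqrt{d/n}$, and the 2-Wasserstein error is at most $d^{3/4}/\sqrt n$, which is optimal. No fixed number of moments can replace the exponential tails. We exhibit symmetric, 5-wise independent sign vectors whose i.i.d.\ sums violate convex GA for an arithmetic reason once $d$ passes $n^{6/7}$. As an application, a block sign-change test is valid for every test statistic in nearly linear dimension, with no covariance estimation.
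\end{abstract}

\section{Introduction}

Inference for a high-dimensional non-stationary (HDNS) time series usually begins by replacing its sample mean with a Gaussian vector. The value of such a Gaussian approximation (GA) depends on the class of events it covers and on the dimension it allows. \citet{LYZ} established GA for HDNS time series on all convex sets and in the 2-Wasserstein distance. For a series of length $n$ with short memory and light tails, their bounds vanish in dimensions up to about $n^{2/5}$ and $n^{1/2}$, respectively. We show that the barrier at $n^{1/2}$ comes from assuming light tails only along the coordinate axes. If the tails are exponential in every direction, then a single number governs GA almost up to dimension $n$.

Let $\{x_i\}_{i=1}^n$ be a centered time series in $\R^d$, let $G\sim N(0,I_d)$, and write
\[
X_n=\sum_{i=1}^nx_i,\qquad \Sigma_n=\Cov(X_n/\sqrt n),\qquad W_n=\Sigma_n^{-1/2}X_n/\sqrt n,\qquad \kappa_n=\big|\E W_n^{\otimes3}\big|_F .
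\]
Thus $\kappa_n^2$ is the multivariate skewness of $X_n$ in the sense of \citet{Mardia}. It is zero when the series is symmetric. In this introduction memory decays geometrically and powers of $\log n$ are omitted.

\subsection{GA on high-dimensional convex sets}

Let $d_c(X,Y)$ be the supremum of $|\PP(X\in A)-\PP(Y\in A)|$ over convex Borel sets $A$. For independent data with bounded coordinate moments, \citet{Bentkus} reached $d=o(n^{2/7})$ and \citet{FK} reached about $n^{2/5}$. Recently \citet{Ling} and \citet{Zhilova26} removed the factor $d^{1/4}$ from Bentkus's inequality. \citet{Zhilova26} also proved that the worst-case error under fourth moments is of order $\min\{1,d/\sqrt n\}$, even for bounded coordinates, and that it drops to $\sqrt{d/n}$ when the coordinates are independent. For centered balls the threshold is $d=o(n)$ \citep{FK}. Bounds involving the third moment tensor appear, for independent data, in \citet{Zhilova22}.

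We make two contributions to convex GA. First, if every projection of every $x_i$ is sub-exponential, then
\[
d_c(W_n,G)=O\big(\kappa_n+\sqrt{d/n}\big)
\]
(Theorem \ref{thm:convex}). Hence convex GA holds almost up to $d=n$ for symmetric series, and also for sub-Gaussian series. It holds almost up to $d=n^{2/3}$ for all series in the class. Both ranges are optimal.

Second, this is false under polynomial moments of any fixed order, even for symmetric i.i.d.\ vectors with $\pm1$ entries (Theorem \ref{thm:lattice}). Their sums can be confined to a lattice so coarse that convex sets detect it.

\subsection{Total variation and Wasserstein GA for HDNS time series}

For independent vectors, the 2-Wasserstein distance $\WW(W_n,G)$ is of order $d/\sqrt n$ in the worst case \citep{Zhai,EMZ,Bonis,FSWW}. Extensions to HDNS time series are due to \citet{MS} and \citet{LYZ}. The rate improves to $\sqrt{d/n}$ under a Poincar\'e inequality \citep{CFP}, an assumption that excludes discrete data. For discrete data, GA on all Borel sets is possible only after some noise is added; see \citet{BM} for fixed dimension.

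Our main result is Theorem \ref{thm:tv}. It says that, for an independent $Z\sim N(0,I_d)$ and $\sqrt d/n\le\sigma^2\le1$, the total variation distance satisfies
\[
\tv(W_n+\sigma Z,\,G+\sigma Z)\asymp\min\{1,\kappa_n\}\qquad\text{up to an additive error } d/n .
\]
It yields the convex bound above and the optimal rate $\WW(W_n,G)=O(d^{3/4}/\sqrt n)$. We are not aware of these bounds in the literature even for i.i.d.\ sub-exponential vectors.

The difficulty is the size of $\sigma$. A Taylor expansion against the noise needs $\sigma$ to exceed the length $\sqrt{d/n}$ of one summand. Removing the noise from a convex set costs $d^{1/4}\sigma$, so that approach stops at $d=n^{2/3}$. We prove instead that the sum smooths itself. The key step is Proposition \ref{prop:smooth}: a sum of slightly more than $d$ sub-exponential vectors with random signs, plus very little noise, has Fisher information of the Gaussian order, \emph{conditionally on the vectors}. Because the statement is conditional, it can be used inside a dependent sequence.

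Several ingredients are borrowed. Small entropy increments give approximate shift invariance, as in \citet{KV}. Second moment computations with two independent copies appear in \citet{Zhai}, and \citet{Bonis} represents scores through exchangeable pairs. Extracting signs by swapping with an independent copy is a form of the Bernoulli part method of \citet{McDonald}, and \citet{Zhilova26} uses it for independent vectors. Conditioning on the innovations between blocks is as in \citet{BLW}. Our cumulant expansion is of the type of \citet{Barbour} and \citet{Fang19}.

Section \ref{sec:prelim} gives the model and assumptions. Section \ref{sec:main} states the GA theorems and their optimality. Section \ref{sec:appl} contains the application. All proofs are in the appendices.

\section{Preliminary}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix. For matrices and tensors, $\ip\cdot\cdot$ is the entrywise inner product and $|\cdot|_F$ is its norm. Put $\|V\|_q=(\E|V|^q)^{1/q}$. The letters $C,c$ denote positive absolute constants. The vectors $G,Z,Z'$ are standard Gaussian and independent of each other and of everything else. A random vector $V$ is \emph{$K$-sub-exponential} if
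\[
\|\ip uV\|_q\le Kq\,|u|\qquad\text{for all }u\in\R^d\text{ and }q\ge1 .
\]
It is \emph{$K$-sub-Gaussian} if this holds with $\sqrt q$ in place of $q$.

As in \citet{LYZ}, the series is a time-varying Bernoulli shift
\[
x_i=\mathcal G_i(\dots,e_{i-1},e_i),\qquad i=1,\dots,n,
\]
with i.i.d.\ innovations $e_t$ and measurable maps $\mathcal G_i$, all of which may depend on $n$. Let $x_i^{(k)}$ be $x_i$ with $e_{i-k}$ replaced by an independent copy. The cumulative physical dependence measure of \citet{Wu} is
\[
\Theta_m=\max_{1\le j\le d}\ \sum_{k\ge m}\ \max_{1\le i\le n}\big\|x_{i,j}-x_{i,j}^{(k)}\big\|_2 .
\]

\begin{assumption}\label{as:moment}
Each $x_i$ is centered and $K$-sub-exponential, and $\Sigma_n\succeq\lambda_*I_d$ for some $\lambda_*>0$.
\end{assumption}

\begin{assumption}\label{as:dep}
The integer $m=m_n\ge1$ satisfies $\Theta_m\le n^{-6}$.
\end{assumption}

The bounds depend on these parameters only through
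\[
\ell=\max\{2,K,\lambda_*^{-1},m,\log n\},\qquad L_n=\ell^{\,c_0},
\]
where $c_0$ is a large absolute constant that we do not optimize. Suppose $K$ and $\lambda_*$ are fixed. If $\Theta_m$ decays geometrically, then $L_n$ is at most a power of $\log n$. If $\Theta_m=O(m^{-\chi})$, then $L_n=O(n^{6c_0/\chi})$, an arbitrarily small power of $n$ when $\chi$ is large.

\begin{remark}
Dependence is measured coordinatewise, as in \citet{LYZ}. Our tail condition is stronger than theirs, since it concerns all directions. By the lower bounds of \citet{Zhai} and \citet{Zhilova26}, no coordinatewise tail condition can give GA beyond $\sqrt n$. The following satisfy our condition with $K$ independent of $d$.
\begin{itemize}
\item Moving averages $\sum_kA_{i,k}e_{i-k}$ with $\sum_k|A_{i,k}|\le C$ and sub-exponential, possibly discrete, innovations.
\item Regression scores $z_i\epsilon_i$, where the vector $z_i$ and the scalar $\epsilon_i$ are sub-Gaussian and arbitrarily dependent.
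\item Centered lagged products $z_iz_{i-h}^\top-\E z_iz_{i-h}^\top$ of a centered Gaussian series with $|\Cov(z_i)|\le C$.
\end{itemize}
The last two are not sub-Gaussian in general.
\end{remark}

\section{Gaussian Approximation for HDNS Time Series}\label{sec:main}

\subsection{Total variation and Wasserstein GA}

\begin{theorem}\label{thm:tv}
Let Assumptions \ref{as:moment} and \ref{as:dep} hold, and let $dL_n\le n$. If $L_n\sqrt d/n\le\sigma^2\le1$, then
\[
c\min\{1,\kappa_n\}-\frac{L_nd}{n}\ \le\ \tv(W_n+\sigma Z,\,G+\sigma Z)\ \le\ C\kappa_n+\frac{L_nd}{n}.
\]
\end{theorem}

So when $dL_n=o(n)$, the perturbed sum is asymptotically Gaussian on all Borel sets if and only if $\kappa_n\to0$. This criterion applies to each individual series. The next result bounds $\kappa_n$.

\begin{proposition}\label{prop:skew}
Let Assumptions \ref{as:moment} and \ref{as:dep} hold, and let $dL_n\le n$. Then $\kappa_n\le L_nd^{3/4}/\sqrt n$. If every $x_i$ is $K$-sub-Gaussian, then $\kappa_n\le L_n\sqrt{d/n}$.
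\end{proposition}

\begin{theorem}\label{thm:w2}
Let Assumptions \ref{as:moment} and \ref{as:dep} hold, and let $dL_n\le n$. Then
\[
c\min\{1,\kappa_n\}-\frac{L_nd}{n}\ \le\ \WW(W_n,G)\ \le\ \frac{L_nd^{3/4}}{\sqrt n}.
\]
\end{theorem}

\subsection{GA on high-dimensional convex sets}

\begin{theorem}\label{thm:convex}
Let Assumptions \ref{as:moment} and \ref{as:dep} hold, and let $dL_n\le n$. Then
\[
d_c(W_n,G)\le C\kappa_n+L_n\sqrt{d/n}.
\]
\end{theorem}

By affine invariance, the left side is also the convex distance between $X_n/\sqrt n$ and $N(0,\Sigma_n)$. No noise is added in Theorems \ref{thm:w2} and \ref{thm:convex}.

\subsection{Optimality}

\begin{proposition}\label{prop:opt}
\textup{(a)} Let $p\ge3$ and $d=\binom p2$. Let the $x_i$ be i.i.d.\ copies of $(g_ag_b)_{a<b}$, where $g$ is uniform on $\{-1,1\}^p$. Then the assumptions hold with $K=\lambda_*=m=1$, and $\kappa_n\asymp d^{3/4}/\sqrt n$. If $dL_n\le n$, then
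\[
d_c(W_n,G)\ge c\min\{1,\kappa_n\}-L_nd/n .
\]
\textup{(b)} There are symmetric, isotropic, $C$-sub-Gaussian i.i.d.\ vectors for which $d_c(W_n,G)$ stays away from zero whenever $d/n\to a\in(0,\infty)$.
\end{proposition}

Part (a) shows that the rate $d^{3/4}/\sqrt n$ is optimal up to $L_n$, both for $d_c$ and, by Theorem \ref{thm:w2}, for $\WW$. The example is a sample covariance matrix, and $d\asymp n^{2/3}$ is the transition $n\asymp p^3$ found in total variation for Wishart matrices by \citet{BDER}. Part (b) is the obstruction on centered balls from \citet{FK}. The next theorem shows that moments cannot replace Assumption \ref{as:moment}.

\begin{theorem}\label{thm:lattice}
Let $r\ge1$ and $\nu\ge2r+2$ be integers, and let $d=2^\nu$. There is a symmetric isotropic random vector $x\in\{-1,1\}^d$ with the following properties. First, $\|\ip ux\|_{2r}\le C_r|u|$ for all $u$, where $C_r$ depends only on $r$. Second, for i.i.d.\ copies of $x$ and every $n\ge d$,
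\[
d_c(W_n,G)\ \ge\ 1-2^{-d}-C\Big(\frac{n}{d^{1+\gamma_r}}\Big)^2 ,
\]
where $\gamma_1=1/6$ and $\gamma_r=4^{-r}/6$ for $r\ge2$. For $r=1$ the coordinates of $x$ are 5-wise independent.
\end{theorem}

For $r=1$ the vector has the same moments up to order five as a vector of independent signs. Yet the convex distance tends to one when $d\le n$ and $d/n^{6/7}\to\infty$. We do not know the exact critical dimension under polynomial moments. We also do not prove that $\kappa_n\to0$ is necessary for convex GA of each individual series.

\section{Application to Statistical Inference of HDNS Time Series}\label{sec:appl}

The multiplier bootstrap of \citet{LYZ} rests on estimating $\Sigma_n$ in Frobenius norm. Without structure this is impossible once $d$ exceeds $\sqrt n$. Theorem \ref{thm:tv} allows us to skip that step.

We observe $y_i=\mu+x_i$ and test $H_0:\mu=\mu_0$ with an arbitrary measurable statistic $f:\R^d\to\R$. It may combine several norms, or apply soft or hard thresholding. Divide $\{1,\dots,n\}$ into consecutive blocks $\mathcal I_1,\dots,\mathcal I_B$ and put
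\[
U_b=\frac1{\sqrt n}\sum_{i\in\mathcal I_b}(y_i-\mu_0),\qquad \tilde U_b=U_b+n^{-1/4}Z_b,
\]
where $Z_1,\dots,Z_B$ are independent standard Gaussian vectors generated by the user. The $p$-value is
\[
\hat p=2^{-B}\,\#\Big\{s\in\{-1,1\}^B:\ f\Big(\sum_bs_b\tilde U_b\Big)\ge f\Big(\sum_b\tilde U_b\Big)\Big\}.
\]

\begin{corollary}\label{cor:test}
Let Assumptions \ref{as:moment} and \ref{as:dep} hold, let $dL_n\le n$ and $B\le\ell$, and suppose $\Cov(U_b)\succeq\lambda_*I_d/B$ for all $b$. Define $\kappa_n^*$ like $\kappa_n$, but for the vector $(U_1,\dots,U_B)\in\R^{Bd}$. Under $H_0$, for every $f$ and every $\alpha\in(0,1)$,
\[
\PP(\hat p\le\alpha)\le\alpha+C\kappa_n^*+L_nd/n .
\]
The bounds of Proposition \ref{prop:skew} hold for $\kappa_n^*$.
\end{corollary}

For symmetric or sub-Gaussian series, inverting this test gives asymptotically valid confidence regions for $\mu$, based on any statistic, almost up to dimension $n$.

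\appendix

\section{Conditional Smoothness of Signed Sums}\label{app:smooth}

In the appendices, $a\lesssim b$ means $a\le\ell^Cb$ for some absolute constant $C$. The hypothesis $a\ll b$ means $\ell^{C'}a\le b$, where the absolute constant $C'$ is as large as the argument requires. The constants in $\lesssim$ do not depend on $C'$. The exponent $c_0$ in $L_n$ is chosen last.

\subsection{Preparation}

Let $V,V'$ be independent and $K$-sub-exponential, let $M$ be a matrix, and let $q\ge2$. Minkowski's inequality, conditioning and Markov's inequality give, in turn,
\begin{equation}\label{eq:subexp}
\|MV\|_q\le Kq|M|_F,\qquad \|\ip V{MV'}\|_q\le K^2q^2|M|_F,\qquad \PP(|MV|>\ee Kq|M|_F)\le\ee^{-q}.
\end{equation}

We use the matrix Chernoff inequality \citep[Theorem 1.1]{Tropp}. Let $M_j\succeq0$ be independent $d\times d$ matrices with $|M_j|\le R$ and $\mu_-I\preceq\sum\E M_j\preceq\mu_+I$. Then
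\begin{equation}\label{eq:chernoff}
\PP\Big(\tfrac23\mu_-I\preceq\sum M_j\preceq2\mu_+I\Big)\ge1-2d\,\ee^{-\mu_-/(18R)} .
\end{equation}

Let $W$ be a random vector with an independent nondegenerate Gaussian summand, and let $p_W$ be its density. Its score is $\rho_W=-\nabla\log p_W(W)$, and its Fisher information matrix is $J(W)=\E\rho_W\rho_W^\top$. If $\E\nabla f(W)=\E f(W)V$ for all $f\in C_c^\infty$, then $\rho_W=\E[V\mid W]$, and so $J(W)\preceq\E VV^\top$. In particular, adding an independent summand decreases $J$, and $J(W+\sqrt sZ)\preceq I/s$. If $W$ has mutually independent summands with scores $\rho_1,\dots,\rho_r$, which are also independent of the rest of $W$, then integration by parts in each summand gives
\begin{equation}\label{eq:ibp}
\E\,\partial_{v_1}\cdots\partial_{v_r}f(W)=\E f(W)\prod_{l=1}^r\ip{v_l}{\rho_l}.
\end{equation}

\begin{lemma}\label{lem:upgrade}
Let $V$ be a scalar or vector function of $W$. Suppose $\E\ip{f(W)}V\le A\|f(W)\|_2+B\|f\|_\infty$ for all $f\in C_c^\infty$. Then $\E|V|^2\le A^2+2Bt+t^{-2}\E|V|^4$ for every $t>0$.
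\end{lemma}

\begin{proof}
We may assume $\E|V|^4<\infty$. By approximation the hypothesis extends to bounded measurable $f$. Take $f(W)=V1_{\{|V|\le t\}}$ and $y=\|f(W)\|_2$. Then $y^2\le Ay+Bt$, so $y^2\le A^2+2Bt$. Finally $\E|V|^2\le y^2+t^{-2}\E|V|^4$.
\end{proof}

The goal of this appendix is the following result.

\begin{proposition}\label{prop:smooth}
Let $D_1,\dots,D_k$ be independent, symmetric and $K$-sub-exponential, with $\Cov(D_j)\succeq I_d$. Let $\eps_1,\dots,\eps_k$ be independent uniform signs, independent of $D=(D_j)$. Let $\ell\ge\max\{2,K,\log k\}$, and suppose $d\ll k$ and $\sqrt d\ll s$. If $J$ is the Fisher information matrix of $\sum_j\eps_jD_j+\sqrt sZ$ given $D$, then
\[
\E|J|\le C/k .
\]
\end{proposition}

\subsection{From discrete to infinitesimal shifts}

The next lemma is the contraction step. It uses a density that is nearly invariant under a random shift $\xi$, which may be lattice valued.

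\begin{lemma}\label{lem:step}
Let $\xi$ be symmetric and $2K$-sub-exponential, with $\Sigma=\Cov(\xi)\succeq I$. Let $R>0$ and $s_0\ge16\ee KR$. Let $Y,W_1,W_2$ be independent, where $Y$ has a positive density $p$, and $W_i$ has score $\rho_i$ and Fisher information $J_i$. Put
\[
\delta=\E\int\Big(\sqrt{p(y+\xi)}-\sqrt{p(y)}\Big)^2dy+\PP(|\xi|>R).
\]
Then the Fisher information $J$ of $W=Y+\sqrt{s_0}Z+W_1+W_2$ satisfies
\begin{align}
|J|_F&\lesssim\sqrt{\delta/s_0}+(\delta+|J_2|_F)\,|J_1|_F,\label{eq:stepF}\\
\tr J&\lesssim\delta+\delta\tr J_1+\sqrt d\,|J_1|_F|J_2|_F.\label{eq:stepT}
\end{align}
\end{lemma}

\begin{proof}
Take $\xi$ independent of everything else, and write $\E_\xi$ for the expectation over $\xi$ alone. Use the Metropolis weight
\[
a(y,\xi)=1_{\{|\xi|\le R\}}\min\{1,p(y+\xi)/p(y)\}.
\]
The measure $a(y,\xi)p(y)\,dy\,\PP(d\xi)$ is invariant under $(y,\xi)\mapsto(y+\xi,-\xi)$. Let $f\in C_c^\infty$, $g(y)=\E f(y+\sqrt{s_0}Z+W_1+W_2)$ and $a=a(Y,\xi)$. The invariance gives
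\[
\E[a\,\xi\, g(Y+\xi)]=-\E[a\,\xi\, g(Y)].
\]
Insert $g(Y+\xi)=g(Y)+\partial_\xi g(Y)+\int_0^1(1-t)\partial_\xi^2g(Y+t\xi)\,dt$. Remove derivatives by \eqref{eq:ibp}. Remove the shift $t\xi$ by the Gaussian likelihood ratio $\Lambda_v=\exp(\ip vZ/\sqrt{s_0}-|v|^2/(2s_0))$. Since $\E\xi=0$, the result is
\[
\Sigma\,\E\nabla f(W)=\E f(W)(V_0+V_1+V_2),
\]
where
\begin{gather*}
V_0=2\E_\xi[(1-a)\xi],\qquad V_1=\E_\xi[(1-a)\xi\xi^\top]\,\rho_1,\\
V_2=-\int_0^1(1-t)\,\E_\xi\big[a\,\xi\,\ip\xi{\rho_1}\ip\xi{\rho_2}\Lambda_{t\xi}\big]\,dt .
\end{gather*}
Hence $J\preceq3(M_0+M_1+M_2)$, where $M_i=\Sigma^{-1}\E V_iV_i^\top\Sigma^{-1}$. Note that $|\Sigma^{-1}|\le1$.

Let $\alpha^2=\E_\xi(1-a)^2$. Since $(1-x)_+\le2|1-\sqrt x|$, we have $\E\alpha^2\le4\delta$. The Cauchy--Schwarz inequality, applied in each direction, gives $|V_0|\lesssim\alpha$ and $|\E_\xi(1-a)\xi\xi^\top|\lesssim\alpha$. As $\rho_1$ is independent of $Y$,
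\[
\tr M_0\lesssim\delta,\qquad \tr M_1\lesssim\delta\tr J_1,\qquad |M_1|_F\lesssim\delta|J_1|_F .
\]

Let $\xi'$ be an independent copy of $\xi$. We have $\E\Lambda_v\Lambda_{v'}=\ee^{\ip v{v'}/s_0}$, and $Y,Z,\rho_1,\rho_2$ are independent. So for every matrix $M$,
\[
|\E\ip{V_2}{MV_2}|\le\E\Big[\big|\ip\xi{M\xi'}\ip\xi{J_1\xi'}\ip\xi{J_2\xi'}\big|\,\ee^{|\ip\xi{\xi'}|/s_0}1_{\{|\xi'|\le R\}}\Big].
\]
For $|v|\le R$, expanding the exponential gives $\E\ee^{4|\ip\xi v|/s_0}\le\sum_{q\ge0}(8\ee KR/s_0)^q\le2$. By H\"older's inequality and \eqref{eq:subexp}, the right side above is $\lesssim|M|_F|J_1|_F|J_2|_F$. Therefore $|M_2|_F\lesssim|J_1|_F|J_2|_F$. Since $\tr M_2\le\sqrt d|M_2|_F$, this proves \eqref{eq:stepT}.

Finally, $J\preceq I/s_0$ gives
\[
|J|_F^2\le3\tr\big(J(M_0+M_1+M_2)\big)\le3\tr M_0/s_0+3|J|_F|M_1+M_2|_F,
\]
which implies \eqref{eq:stepF}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:smooth}}

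Removing noise increases $J$, so we may assume $s\le k$. Set aside half of the indices for the last step. From the other half form $Q=O(\log^4k)$ disjoint \emph{cells} of $k_0=\lfloor k/(2Q)\rfloor$ indices. Split the noise so that each cell receives four independent $N(0,s_0I)$ vectors, where $s_0=s/(4Q)\gg\sqrt d$.

A \emph{component} is a sum of some of the terms $\eps_jD_j$ and at least one noise vector. Its Fisher information is always computed given $D$. Components built from disjoint cells are independent given $D$, and their Fisher information matrices are independent. It suffices to build one component with $\E|J|\le C/k$. Every new ingredient below comes from cells not used before.

\emph{Step 1: shift invariance from entropy.} Label the indices of a cell $1,\dots,k_0$, and let $Y_j=\sqrt{s_0}Z+\sum_{i\le j}\eps_iD_i$. Let $p_j$ be the density of $Y_j$ given $D$, and let $H_j$ be the expected differential entropy of $p_j$. By concavity of entropy and the Gaussian maximum entropy bound,
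\[
H_{k_0}-H_0\le\frac d2\log(1+4K^2k_0/s_0)\lesssim d .
\]
The density $p_j$ is the average of two translates of $p_{j-1}$. The entropy gain is the average of their relative entropies with respect to $p_j$. Relative entropy dominates $\int(\sqrt p-\sqrt{p'})^2$, so the triangle inequality gives
\[
H_j-H_{j-1}\ge\frac14\,\E\int\Big(\sqrt{p_{j-1}(y+2D_j)}-\sqrt{p_{j-1}(y)}\Big)^2dy .
\]
Thus the right side is $\lesssim d/k$ for some deterministic $j$. Note that $D_j$ is independent of $p_{j-1}$.

We apply Lemma \ref{lem:step} given $D$, with $Y=Y_{j-1}$, with $\xi$ an independent copy of $2D_j$, and with $R=2\ee K\sqrt d\log k$. By \eqref{eq:subexp}, $\PP(|\xi|>R)\le1/k$. So each cell supplies one application of the lemma, in which $\delta$ depends only on that cell and $\E\delta\lesssim d/k$.

\emph{Step 2: the Frobenius norm and the trace.} Apply Lemma \ref{lem:step} repeatedly. Each time, let $W_2$ be a noise vector, so that $|J_2|_F=\sqrt d/s_0\ll1$. Let $W_1$ be the previous output, starting from a noise vector. By \eqref{eq:stepF} and independence,
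\[
\E|J|_F\le\ell^C\sqrt{d/(ks)}+\tfrac12\E|J_1|_F .
\]
After $\lceil\log_2k\rceil$ applications we have a component with
\begin{equation}\label{eq:F}
\E|J|_F\lesssim\sqrt{d/(ks)} .
\end{equation}

Now run a second chain. Let $W_1$ be the previous output, starting from a component satisfying \eqref{eq:F}. Let $W_2$ be a new component satisfying \eqref{eq:F} at each application. By \eqref{eq:stepF}, the bound \eqref{eq:F} persists uniformly along this chain. By \eqref{eq:stepT},
\[
\E\tr J\le\ell^C\,\frac dk\Big(1+\frac{\sqrt d}s\Big)+\tfrac12\E\tr J_1 .
\]
The initial trace is at most $d$. After $\lceil\log_2k\rceil$ applications we have a component, built from $O(\log^2k)$ cells, with
\begin{equation}\label{eq:T}
\E\tr J\lesssim d/k\ll1 .
\end{equation}

\emph{Step 3: the operator norm.} Let $N=\lceil3\log k\rceil$ and write $\tanh z=\sum_rc_rz^r$. Then $c_1=1$, $c_2=0$ and $|c_r|\le1$. For a uniform sign $\eps$ and a smooth $g:\R\to\R$,
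\begin{equation}\label{eq:tanh}
\Big|\E\eps g(\eps)-\sum_{r=1}^{N-1}c_r\E g^{(r)}(\eps)\Big|\le\ee\,\|g^{(N)}\|_\infty .
\end{equation}
Indeed, comparing Taylor coefficients in $\sinh z=\tanh z\cosh z$ shows that the left side vanishes on polynomials of degree less than $N$. Then subtract from $g$ its Taylor polynomial at zero.

Let $W_0$ be any component, and let $W_1,\dots,W_N$ be new components satisfying \eqref{eq:T}. Denote their scores by $\rho_l$ and their Fisher information matrices by $J_l$. Take $k'\ge k_0$ unused indices $j$ and put
\[
W=W_0+\dots+W_N+\sum_j\eps_jD_j,\qquad \hat\Sigma=\sum_jD_jD_j^\top .
\]
With probability at least $1-k^{-2}$,
\begin{equation}\label{eq:good}
\tfrac12k'I\preceq\hat\Sigma\preceq\ell^Ck'I,\qquad \max_j\ip{D_j}{J_lD_j}\le\beta_l^2:=\ell^C\tr J_l\quad(1\le l\le N).
\end{equation}
The second part follows from \eqref{eq:subexp} with $q=6\log k$. For the first, truncate $D_j$ at length $\ee Kq\sqrt d$ and apply \eqref{eq:chernoff}; the truncated second moment matrices are still $\succeq\frac34I$.

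Fix $D$ in the event \eqref{eq:good} and a unit vector $u$. Put $a_j=\ip{\hat\Sigma^{-1}u}{D_j}$. Then $\sum a_jD_j=u$, $\sum a_j^2\le2/k'$ and $\sum|a_j|\le\sqrt2$. Apply \eqref{eq:tanh} to $g(t)=\E f(W+(t-\eps_j)D_j)$, multiply by $a_j$, and sum over $j$. By \eqref{eq:ibp},
\[
\Big|\E\partial_uf(W)-\E f(W)\Big(\sum_ja_j\eps_j-\sum_{r=3}^{N-1}c_r\ip{w_r}{\rho_0}\Big)\Big|\le4\|f\|_\infty\prod_{l=1}^N\beta_l,
\]
where $w_r=\sum_ja_jD_j\prod_{l=1}^{r-1}\ip{D_j}{\rho_l}$. The vector $w_r$ is independent of $\rho_0$, and $|\sum b_jD_j|^2\le|\hat\Sigma|\sum b_j^2$ for all real $b_j$. Hence
\[
\E\ip{w_r}{\rho_0}^2\le|J_0|\,|\hat\Sigma|\sum_ja_j^2\prod_{l=1}^{r-1}\beta_l^2\lesssim|J_0|\prod_{l=1}^{r-1}\beta_l^2 .
\]

Since $W$ contains a noise vector and $s_0\ge1$, we have $\E\ip u{\rho_W}^4\le3$. Lemma \ref{lem:upgrade} with $t=k$ gives a bound that is uniform in $u$:
\[
|J(W)|\le\Big(\sqrt{2/k'}+\ell^C|J_0|^{1/2}\sum_{r=3}^{N-1}\prod_{l=1}^{r-1}\beta_l\Big)^2+8k\prod_{l=1}^N\beta_l+3k^{-2}.
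\]
Outside the event \eqref{eq:good} we use $|J(W)|\le1$. The variables $J_0,\beta_1,\dots,\beta_N$ are independent, and $\E\beta_l^2\lesssim d/k$; in particular $\E\beta_l^2\le\ee^{-2}$. Taking the expectation over $D$, we obtain
\begin{equation}\label{eq:op}
\E|J(W)|\le\frac C{k'}+\ell^C\,\frac dk\,\E|J_0| .
\end{equation}

Iterate \eqref{eq:op} $\lceil\log_2k\rceil$ times with $k'=k_0$. This gives a component with $\E|J|\lesssim1/k$, and uses $O(\log^4k)$ cells in all. Apply \eqref{eq:op} once more, with the $k'\ge k/2$ indices set aside. Since $d\ll k$, the result is $\E|J|\le C/k$. \qed

\section{Proofs of Theorems \ref{thm:tv} and \ref{thm:w2}}\label{app:main}

Throughout this appendix $d\ll n$, $\sqrt d/n\ll\sigma^2\le1$ and $N=\lceil20\log n\rceil$.

\subsection{$M$-dependence approximation}\label{sec:mdep}

Let $\tilde x_i=\E[x_i\mid e_{i-m+1},\dots,e_i]$, which is again $K$-sub-exponential. Then
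\[
x_i-\tilde x_i=\sum_{k\ge m}\big(\E[x_i\mid e_t,\,t\ge i-k]-\E[x_i\mid e_t,\,t>i-k]\big).
\]
For fixed $k$ the terms are orthogonal in $i$, and their $j$th coordinates have $L^2$ norm at most $\|x_{i,j}-x_{i,j}^{(k)}\|_2$. Hence $\|\sum_i(x_i-\tilde x_i)\|_2\le\sqrt{nd}\,\Theta_m$.

Put $U=\Sigma_n^{-1/2}\sum\tilde x_i/\sqrt n$. Then $\|W_n-U\|_2\le n^{-11/2}$, so the eigenvalues of $\Cov(U)^{1/2}$ are within $n^{-11/2}$ of one. Define
\[
S=\Cov(U)^{-1/2}U=\sum_{i=1}^n\xi_i,\qquad T=\E S^{\otimes3},\qquad \kappa=|T|_F .
\]
The vector $S$ is isotropic. Each $\xi_i$ is a centered function of $e_{i-m+1},\dots,e_i$, and $\sqrt n\,\xi_i$ is $\ell^3$-sub-exponential. By \eqref{eq:subexp} and the triangle inequality, $\|S\|_4\le n$ and $\|W_n\|_4\le n$. Therefore
\begin{equation}\label{eq:transfer}
\|W_n-S\|_2\le n^{-4},\qquad |\kappa_n-\kappa|\le3n^{-2},\qquad \tv(W_n+\sigma Z,S+\sigma Z)\le n^{-3}.
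\end{equation}
The last bound uses $\tv(x+\sigma Z,y+\sigma Z)\le|x-y|/\sigma$. It is thus enough to work with $S$ and $\kappa$.

\subsection{Extraction of independent signs}

For $f:\R^d\to\R^d$, we regard $\nabla^rf$ as a tensor of order $r+1$. Call a pair $(\Xi,\eta)$ \emph{local} if it is a function of a fixed set of at most $3Nm$ consecutive innovations and of auxiliary variables independent of everything else.

\begin{lemma}\label{lem:signs}
Let $Y=S+\sigma Z$, $1\le r\le N$ and $f\in C_c^\infty(\R^d;\R^d)$. For every deterministic tensor $A$ and every local pair $(\Xi,\eta)$ consisting of a tensor and a vector,
\begin{align}
|\ip A{\E\nabla^rf(Y)}|&\le(Cr)^{r/2}|A|_F\,\|f(Y)\|_2,\label{eq:det}\\
|\E\ip\Xi{\nabla^rf(Y+\eta)}|&\le(Cr)^{r/2}(\E|\Xi|_F^2)^{1/2}\,\|f\|_\infty.\label{eq:loc}
\end{align}
\end{lemma}

\begin{proof}
Let $P_tS=\E[S\mid e_{t'},\,t'\le t]-\E[S\mid e_{t'},\,t'<t]$. Then $\sum_t\Cov(P_tS)=I$. Only $m$ summands involve $e_t$, so $|\Cov(P_tS)|\lesssim1/n$. Divide the innovation indices $2-m,\dots,n$ into intervals $\mathcal I$ of length $b$, separated by gaps of length $2m$, with one leftover piece. We can choose $b$ with $3Nm\le b\lesssim1$ so that the gaps and the leftover piece contribute at most $I/2$ to $\sum_t\Cov(P_tS)$.

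Let $(e_t')$ be an independent copy of the innovations. Let $S^{\mathcal I}$ be $S$ with $e_t$ replaced by $e_t'$ for $t\in\mathcal I$, and put $\Delta_{\mathcal I}=(S-S^{\mathcal I})/2$. These vectors are symmetric, and they are independent because of the gaps. Each $\sqrt n\Delta_{\mathcal I}$ is $\ell^C$-sub-exponential. The sum $\sum_{t\in\mathcal I}P_tS$ is a conditional expectation of $S-\E[S\mid e_t,\,t\notin\mathcal I]$. Hence
\[
\Cov(\Delta_{\mathcal I})=\tfrac12\E\Cov(S\mid e_t,\,t\notin\mathcal I)\succeq\tfrac12\sum_{t\in\mathcal I}\Cov(P_tS),
\]
and so $\sum_{\mathcal I}\Cov(\Delta_{\mathcal I})\succeq I/4$.

Let $k=\lfloor n/\ell^{C_1}\rfloor$ with $C_1$ a large absolute constant. Assign the intervals independently and uniformly to $k$ classes. Apply \eqref{eq:chernoff}, the scalar Chernoff bound and a union bound. They show that some assignment gives every class at most $4n/k$ intervals and total covariance $\succeq I/(6k)$. Fix such an assignment and put
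\[
D_j=\sqrt{6k}\sum_{\mathcal I\text{ in class }j}\Delta_{\mathcal I}.
\]
These vectors satisfy the hypotheses of Proposition \ref{prop:smooth}, with $\ell$ replaced by a fixed power of $\ell$.

Take independent signs $\eps_j$. Replace $e_t$ by $e_t'$ on all intervals whose class has $\eps_j=-1$. The new innovations are again i.i.d., so we may compute everything from them. Each $\xi_i$ involves at most one interval, so the new sum is
\[
S_0+(6k)^{-1/2}\sum_j\eps_jD_j,
\]
where $S_0$ is a function of $(e,e')$.

Split the classes into $r+2$ groups of nearly equal size. Split $\sigma Z$ into $r+2$ independent parts of equal variance, one for each group. Let $\rho_a$ and $J_a$ be the score and the Fisher information, given $(e,e')$, of the signed sum over group $a$ plus its noise. The $J_a$ are independent. By Proposition \ref{prop:smooth} with $s=6k\sigma^2/(r+2)$, and by scaling, $\E|J_a|\le Cr$.

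A local pair involves at most two intervals. So we can label the groups such that the pair does not involve the signs of groups $1,\dots,r$. Let $\E'$ be the conditional expectation given everything except the signs and noise of these $r$ groups. By \eqref{eq:ibp},
\[
|\E'\ip\Xi{\nabla^rf(Y+\eta)}|=|\E'\ip\Xi{f(Y+\eta)\otimes\rho_1\otimes\dots\otimes\rho_r}|\le\big(\E'|f(Y+\eta)|^2\big)^{1/2}|\Xi|_F\prod_{a=1}^r|J_a|^{1/2}.
\]
Both claims follow from the Cauchy--Schwarz inequality and $\E\prod_a|J_a|\le(Cr)^r$.
\end{proof}

\subsection{A cumulant expansion}

The point of the next lemma is that each order costs $d^{1/4}/\sqrt n$ in the coefficients. Only the remainder, whose order is logarithmic, pays $\sqrt{d/n}$ per order.

\begin{lemma}\label{lem:expand}
There are deterministic tensors $A_r$ with $|A_r|_F\le n(\ell^Cd^{1/4}/\sqrt n)^{r+1}$ such that the following holds. For every smooth $F:\R^d\to\R^d$ whose derivatives grow at most polynomially,
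\[
\E\ip S{F(S)}-\E\dv F(S)=\tfrac12\ip T{\E\nabla^2F(S)}+\sum_{r=3}^{N-1}\ip{A_r}{\E\nabla^rF(S)}+\mathcal R .
\]
Here $\mathcal R$ is a sum of at most $n3^N$ terms $\E\ip\Xi{\nabla^NF(S+\eta)}$, in which $(\Xi,\eta)$ is local and $(\E|\Xi|_F^2)^{1/2}\le(\ell^C\sqrt{d/n})^{N+1}$.
\end{lemma}

\begin{proof}
Fix $i$. For $a\ge0$ put $U_a=\sum_{|j-i|<am}\xi_j$ and $S_a=S-U_a$, so that $S_0=S$. A \emph{term of order $r$ and radius $a$} is an expression $\E\ip\Xi{\nabla^rF(S_a)}$, where $\Xi$ is a function of $\xi_i$ and of the $\xi_j$ with $|j-i|<am$. Such a $\Xi$ is independent of $S_{a+1}$. So the term equals
\[
\ip{\E\Xi}{\E\nabla^rF(S)}+\E\ip\Xi{\nabla^rF(S_a)-\nabla^rF(S_{a+1})}-\E\ip{\E\Xi}{\nabla^rF(S)-\nabla^rF(S_{a+1})} .
\]
Expand both differences around $S_{a+1}$ by Taylor's formula. For each $1\le j<N-r$ this produces two terms of order $r+j$ and radius $a+1$, with tensors
\[
\Xi\otimes(U_{a+1}-U_a)^{\otimes j}/j!\qquad\text{and}\qquad-(\E\Xi)\otimes U_{a+1}^{\otimes j}/j!\,.
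\]
It also produces two remainders. They have the same tensors with $j=N-r$, and $\nabla^NF$ is evaluated at an intermediate point chosen by an auxiliary random variable.

Start from $\E\ip{\xi_i}{F(S)}$, which has order and radius zero, and repeat. The radius never exceeds the order, so all remainders are local. The number $t_r$ of terms of order $r$ satisfies $t_0=1$ and $t_r=2\sum_{r'<r}t_{r'}$, so $t_r\le3^r$. Summing over $i$ gives
\[
\E\ip S{F(S)}=\sum_{r=0}^{N-1}\ip{A_r}{\E\nabla^rF(S)}+\mathcal R,
\]
where $A_r$ is a sum of at most $n3^r$ tensors $\E\Xi$.

Up to a factor in $[-1,1]$, each $\Xi$ of order $r$ is a conditional expectation of a product $\eta_0\otimes\dots\otimes\eta_r$. Each $\eta_l$ is a sum of at most $2Nm$ of the $\xi_j$, taken from the series or from an independent copy of it. Let $(\eta_l')$ be an independent copy of $(\eta_l)$. H\"older's inequality and \eqref{eq:subexp} give
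\[
|\E\Xi|_F^2\le\E\prod_{l=0}^r|\ip{\eta_l}{\eta_l'}|\le\Big(\frac{\ell^C\sqrt d}n\Big)^{r+1},\qquad
\E|\Xi|_F^2\le\E\prod_{l=0}^r|\eta_l|^2\le\Big(\frac{\ell^Cd}n\Big)^{r+1}.
\]

It remains to identify the first three terms. Take $F$ constant, linear and quadratic in turn; then $\mathcal R=0$. This shows that $A_0=0$, that $A_1=I$, and that $A_2$ acts as $T/2$ on second derivatives.
\end{proof}

Since $d\ll n$, the following holds for any absolute constant $C_2$ and a suitable $\omega\lesssim d/n$:
\begin{equation}\label{eq:sums}
\sum_{r=3}^{N-1}(C_2N)^{r}|A_r|_F\le\omega,\qquad n3^N(C_2N)^{N}\big(\ell^C\sqrt{d/n}\big)^{N+1}\le n\ee^{-N}\le n^{-10}.
\end{equation}
Indeed, the first sum is dominated by a geometric series whose first term is $\lesssim n(d^{1/4}/\sqrt n)^4=d/n$.

\subsection{The upper bound in Theorem \ref{thm:tv}}

Let $Y=S+\sigma Z$ and $v=Y-(1+\sigma^2)\rho_Y$. For $f\in C_c^\infty(\R^d;\R^d)$ put $F(x)=\E f(x+\sigma Z)$. Gaussian integration by parts, Lemmas \ref{lem:signs} and \ref{lem:expand}, and \eqref{eq:sums} give
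\[
\E\ip v{f(Y)}=\E\ip S{F(S)}-\E\dv F(S)\le(C\kappa+\omega)\|f(Y)\|_2+n^{-10}\|f\|_\infty .
\]
Since $\rho_Y=\E[Z\mid Y]/\sigma$, we have $\|v\|_4\le Cn$. Lemma \ref{lem:upgrade} with $t=n^4$ yields $\|v\|_2\le C\kappa+\ell^Cd/n$.

The Fisher information of $Y$ relative to $N(0,(1+\sigma^2)I)$ equals $\E|v|^2/(1+\sigma^2)^2$. Let $H$ be the corresponding relative entropy. The logarithmic Sobolev, Pinsker and Talagrand inequalities \citep{BGL} give $H\le\E|v|^2/(2+2\sigma^2)$, $\tv^2\le H/2$ and $\WW^2\le2(1+\sigma^2)H$. Therefore
\begin{equation}\label{eq:upper}
\max\big\{\tv(Y,G+\sigma Z),\ \WW(Y,G+\sigma Z)\big\}\le\|v\|_2\le C\kappa+\ell^Cd/n .
\end{equation}
Together with \eqref{eq:transfer}, this proves the upper bound.

\subsection{The lower bound in Theorem \ref{thm:tv}}

Let $Y_t=tS+\sqrt{1-t^2}\,G$. Let $P$ be the cubic Hermite polynomial defined by $\E h(G)P(G)=\ip T{\E\nabla^3h(G)}$ for $h\in C_c^\infty$. Then $\E P(G)^2=6\kappa^2$.

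\begin{lemma}\label{lem:edge}
Let $h:\R^d\to[-1,1]$ be measurable. If $0\le t\le1/3$ and $t^3\kappa\le1$, then
\[
\Big|\E h(Y_t)-\E h(G)-\frac{t^3}6\,\E h(G)P(G)\Big|\le C(t^3\kappa)^2+\ell^Cd/n .
\]
\end{lemma}

\begin{proof}
We may assume $h\in C_c^\infty$. Splitting $G$ into $r$ independent parts in \eqref{eq:ibp} gives, for every tensor $A$ and all $x$ and $\tau>0$,
\begin{equation}\label{eq:gauss}
|\ip A{\E\nabla^rh(x+\tau G)}|\le(\sqrt r/\tau)^r|A|_F .
\end{equation}
For $F(x)=\E\nabla h(tx+\sqrt{1-t^2}\,G)$ we have $\frac d{dt}\E h(Y_t)=\E\ip S{F(S)}-\E\dv F(S)$. Lemma \ref{lem:expand}, \eqref{eq:sums} and \eqref{eq:gauss} therefore give, for $t\le2/3$,
\begin{equation}\label{eq:ode}
\Big|\frac d{dt}\E h(Y_t)-\frac{t^2}2\ip T{\E\nabla^3h(Y_t)}\Big|\lesssim\frac dn .
\end{equation}
By \eqref{eq:gauss} again, $\tv(Y_t,G)\le Ct^3\kappa+\ell^Cd/n$ for $t\le2/3$.

For $t\le1/3$, the vector $Y_t$ has the law of $\frac12Y_{2t}+\frac{\sqrt3}2Z$, and $G$ has the law of $\frac12G+\frac{\sqrt3}2Z$. So \eqref{eq:gauss} gives
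\[
|\ip T{\E\nabla^3h(Y_t)-\E\nabla^3h(G)}|\le C\kappa\,\tv(Y_{2t},G).
\]
Insert these bounds in \eqref{eq:ode} and integrate.
\end{proof}

Take $h=\operatorname{sign}P$. Gaussian hypercontractivity gives $\E|P(G)|\ge c\kappa$. Choose $t\le1/3$ with $t^3\kappa=c'\min\{1,\kappa\}$, where $c'$ is a small absolute constant. Lemma \ref{lem:edge} gives
\[
\tv(Y_t,G)\ge c\min\{1,\kappa\}-\ell^Cd/n .
\]
The random map $y\mapsto ty+\sqrt{1-t^2-t^2\sigma^2}\,Z'$ sends $S+\sigma Z$ to $Y_t$ and $G+\sigma Z$ to $G$, in law. It cannot increase total variation. With \eqref{eq:transfer}, this completes the proof of Theorem \ref{thm:tv}. \qed

\subsection{Proof of Proposition \ref{prop:skew}}

We have $T=\sum_{i,j,k}\E\,\xi_i\otimes\xi_j\otimes\xi_k$. A term vanishes if one index is at distance at least $m$ from both others, so at most $Cnm^2$ terms are nonzero. As in Lemma \ref{lem:expand}, each has norm $\lesssim(\sqrt d/n)^{3/2}$. Thus $\kappa\lesssim d^{3/4}/\sqrt n$.

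Now let the $x_i$ be sub-Gaussian, so that each $\sqrt n\,\xi_i$ is $\ell^3$-sub-Gaussian. Write $T(x)=\sum_lx_lT_l$, where the symmetric matrices $T_l$ are the slices of $T$. The matrix $\sum T_l^2$ has trace $\kappa^2$, so its $j$th largest eigenvalue is at most $\kappa^2/j$. Let $\Pi_a$ project onto its eigenvectors with $2^a\le j<2^{a+1}$. The bound for matrix Gaussian series \citep[Theorem 1.5]{Tropp} gives
\[
\E|\Pi_aT(G)\Pi_b|\le C\sqrt{\log(2d)}\;\kappa\,2^{-\min(a,b)/2}.
\]
Talagrand's comparison theorem \citep[Section 8.6]{Vershynin} states that $\|\phi(V)\|_3\le CK\,\E\phi(G)$ for every seminorm $\phi$ and every $K$-sub-Gaussian $V$. Also $\|\Pi_a\xi_j\|_3\lesssim\sqrt{2^a/n}$ by \eqref{eq:subexp}. H\"older's inequality now gives
\[
|\E\ip{\Pi_a\xi_j}{T(\xi_i)\Pi_b\xi_k}|\lesssim n^{-3/2}\kappa\,2^{\max(a,b)/2}\le n^{-3/2}\kappa\sqrt d .
\]
Sum over $a,b\le\log_2d$ and over the $Cnm^2$ triples. The result is $\kappa^2\lesssim\kappa\sqrt{d/n}$. In both cases we conclude by \eqref{eq:transfer}. \qed

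\subsection{Proof of Theorem \ref{thm:w2}}

Take $\sigma^2=\ell^{c_1}\sqrt d/n$, where $c_1$ is the absolute constant required for \eqref{eq:upper}. By \eqref{eq:transfer}, \eqref{eq:upper} and the bound on $\kappa$ just proved,
\[
\WW(W_n,G)\le n^{-4}+2\sigma\sqrt d+C\kappa+\ell^Cd/n\lesssim d^{3/4}/\sqrt n .
\]
The lower bound follows from Theorem \ref{thm:tv} with $\sigma=1$, since $\tv(W_n+Z,G+Z)\le\WW(W_n,G)$. \qed

\section{Proofs of Theorem \ref{thm:convex} and Proposition \ref{prop:opt}}

For a convex set $A$, let $A^t$ be its closed $t$-neighborhood. Let $A^{-t}$ be the set of centers of closed balls of radius $t$ contained in $A$. By \citet{Ball} and \citet{Bentkus}, each of $A^t\setminus A$ and $A\setminus A^{-t}$ has standard Gaussian measure at most $Cd^{1/4}t$. We also use the bound
\begin{equation}\label{eq:dmr}
\tv\big(N(0,\Sigma),N(0,\Sigma')\big)\le\tfrac32|\Sigma^{-1}|\,|\Sigma-\Sigma'|_F
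\end{equation}
of \citet[Theorem 1.1]{DMR}.

\begin{lemma}\label{lem:unsmooth}
Let $X$ be any random vector, let $0<\sigma\le1$, and put $\Delta=\tv(X+\sigma Z,G+\sigma Z)$. For every $t>0$,
\[
d_c(X,G)\le3\Delta+C\big(d^{1/4}t+\sqrt d\,\sigma^2+\ee^{-t^2/(2\sigma^2)}\big).
\]
\end{lemma}

\begin{proof}
Let $A$ be convex and nonempty. If $x\notin A$, a separating hyperplane shows that $\PP(x+\sigma Z\in A^{-t})\le\ee^{-t^2/(2\sigma^2)}$. Hence
\[
\PP(X\in A)\ge\PP(G+\sigma Z\in A^{-t})-\Delta-\ee^{-t^2/(2\sigma^2)} .
\]
By \eqref{eq:dmr} and the bound on $A\setminus A^{-t}$, this gives the required lower bound on $\PP(X\in A)$.

For the upper bound, put
\[
Y_1=X+\sigma Z,\quad Y_2=X+\sigma Z',\quad Y=X+\sigma Z+\sigma Z',\quad M=\frac Y{1+2\sigma^2},\quad\lambda=\frac{1+\sigma^2}{1+2\sigma^2}.
\]
Then $X-M=(Y_1-\lambda Y)+(Y_2-\lambda Y)$. If $M$ is outside the closure of $A$, let $u(Y)$ be the unit vector from $M$ toward its nearest point in that closure. Otherwise let $u(Y)=0$. If $X\in A$ and $M\notin A^{2t}$, then $\ip{u(Y)}{X-M}>2t$. So $\ip{u(Y)}{Y_i-\lambda Y}>t$ for $i=1$ or $i=2$.

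The pair $(Y_i,Y)$ is obtained from $Y_i$ by adding independent noise. It is therefore within $\Delta$, in total variation, of the same pair built from $G$. For the Gaussian pair, $Y_i-\lambda Y$ is independent of $Y$ and has law $N(0,\lambda\sigma^2I)$. Consequently
\[
\PP(X\in A)\le\PP(M\in A^{2t})+2\Delta+2\ee^{-t^2/(2\sigma^2)} .
\]
Finally, $\tv(M,G)\le\Delta+C\sqrt d\,\sigma^2$ by \eqref{eq:dmr}, and $\PP(G\in A^{2t}\setminus A)\le Cd^{1/4}t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Apply Lemma \ref{lem:unsmooth} to $X=W_n$, with $\sigma^2=\ell^{c_1}\sqrt d/n$ and $t=\sigma\sqrt{2\log n}$. Bound $\Delta$ by \eqref{eq:transfer} and \eqref{eq:upper}. All other terms are $\lesssim\sqrt{d/n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:opt}]
(a) The vector $(g_ag_b)_{a<b}$ is isotropic. It is $1$-sub-exponential by Bonami's inequality for polynomials of degree two. Here $S=W_n$. Regard the coordinates as edges of a complete graph. The entries of $T$ equal $n^{-1/2}$ on ordered triples of edges that form a triangle, and vanish otherwise. So $\kappa^2=6\binom p3/n\asymp d^{3/2}/n$.

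Let $M(x)$ be the symmetric matrix with zero diagonal and entries $x_{ab}$. Then $P(x)=n^{-1/2}\tr M(x)^3$. Put $Q=P/\kappa$, so that $\E Q(G)^2=6$ and $\E Q(G)^4\le C$. Since $\E|M(G)|\le C\sqrt p$, there is an absolute constant $R$ such that the convex set $A_0=\{x:|M(x)|\le R\sqrt p\}$ satisfies $\E[Q^21_{A_0}](G)\ge3$.

The second derivative of $\tr M^3$ in a direction $H$ is $6\tr(MH^2)$. Hence $|\nabla^2Q|\le C/\sqrt d$ on $A_0$. It follows that the two functions
\[
h_\pm(x)=C\,\frac{|x|^2-d}{\sqrt d}\pm Q(x)
\]
are convex on $A_0$. Their Gaussian fourth moments are bounded. Since $h_+-h_-=2Q$, one of them, say $h$, satisfies $|\E[Qh1_{A_0}](G)|\ge3$.

Clipping $h$ at a large absolute level $\pm R'$ changes this expectation by at most one. The clipped function equals $R'-\int_{-R'}^{R'}1_{\{h\le y\}}\,dy$. So $|\E[Q1_A](G)|\ge c$, where $A$ is $A_0$ or one of the convex sets $A_0\cap\{h\le y\}$.

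Apply Lemma \ref{lem:edge} to $1_A$ with $t^3\kappa=c'\min\{1,\kappa\}$ and $c'$ small. This gives $d_c(Y_t,G)\ge c\min\{1,\kappa\}-\ell^Cd/n$. Conditioning on the Gaussian part of $Y_t$ shows that $d_c(Y_t,G)\le d_c(S,G)$.

(b) Let $x_i=\sqrt2\,b_iz_i$, with $b_i$ Bernoulli$(1/2)$ and $z_i$ standard Gaussian, all independent. Then $W_n$ has the law of $\sqrt V\,G$, where $V=2n^{-1}\sum b_i$ and $\sqrt n(V-1)\Rightarrow N(0,1)$. Hence $(|W_n|^2-d)/\sqrt{2d}\Rightarrow N(0,1+a/2)$. The same statistic of $G$ converges to $N(0,1)$, so centered balls separate the two laws.
\end{proof}

\section{Proof of Theorem \ref{thm:lattice}}

Index the coordinates by the field $\F$ with $d=2^\nu$ elements. Let $\psi(y)=(-1)^{\mathrm{Tr}\,y}$, where $\mathrm{Tr}$ is the trace to $\F_2$. Put $u_0=1$ and $u_i=1+2^i$ for $1\le i\le r$. Define
\[
x(y)=\eps\prod_{i=0}^r\psi(a_iy^{u_i}),\qquad y\in\F,
\]
where the sign $\eps$ and the elements $a_i\in\F$ are independent and uniform. For $r=1$ these are the sequences of \citet{Gold}.

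\subsection{Moments}

Moments of odd order vanish. For even $q$, the moment $\E\prod_{j\le q}x(y_j)$ equals one if $\sum_jy_j^{u_i}=0$ for all $0\le i\le r$, and equals zero otherwise. So $x$ is isotropic. If $y_1+\dots+y_4=0$, then $\sum y_j^3=(y_1+y_2)(y_1+y_3)(y_2+y_3)$, which is nonzero for distinct points. Thus the coordinates are 5-wise independent.

We bound the moment of order $2r$ through self-dual codes, as is done for stabilizer states \citep{GNW}. Suppose $\E\prod_{j\le2r}x(y_j)=1$. Applying powers of the Frobenius map gives $\sum_jy_j\,y_j^{2^i}=0$ for all $-r\le i\le r$. In $\F\otimes_{\F_2}\F$, write $\sum_jy_j\otimes y_j=\sum_l\alpha_l\otimes\beta_l$ with at most $2r$ elements $\beta_l$ that are linearly independent over $\F_2$. Then $\sum_l\alpha_l\beta_l^{2^i}=0$ for $2r+1$ consecutive values of $i$. The Moore matrix $(\beta_l^{2^i})$ has full rank, so every $\alpha_l$ vanishes.

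Hence $\sum_jy_j\otimes y_j=0$. This says that the rows of the binary $\nu\times2r$ matrix with columns $y_j$ span a self-orthogonal code. That code lies in a self-dual code of length $2r$. After a permutation of positions, a self-dual code has a generator matrix $(I\,|\,M)$ with $M$ invertible. So, among the tuples whose rows lie in a given self-dual code, each of $(y_1,\dots,y_r)$ and $(y_{r+1},\dots,y_{2r})$ determines the other. By the Cauchy--Schwarz inequality, the sum of $\prod_j|u(y_j)|$ over these tuples is at most $|u|^{2r}$. There are at most $2^{2r^2}$ self-dual codes. Thus $\E\ip ux^{2r}\le2^{2r^2}|u|^{2r}$.

\subsection{The lattice generated by $x$}

Let $\mathcal L\subset\mathbb Z^d$ be the lattice generated by the values of $x$. It contains the $d$ characters $y\mapsto\psi(ay)$, which are orthogonal and have length $\sqrt d$. Put $D=(\det\mathcal L)^{1/d}$. We claim that
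\begin{equation}\label{eq:rootdet}
D^2\ge\tfrac14\,d^{1/2+\gamma_r}.
\end{equation}

Let $\mathcal O$ be the ring of integers of the unramified extension of $\mathbb Q_2$ of degree $\nu$, and let $\tau:\F\to\mathcal O$ be the Teichm\"uller lift. Let $s(j)$ be the number of ones in the binary expansion of $j$. Stickelberger's theorem, in the form used by \citet{Ax}, states that
\[
\psi(y)=\sum_{j=0}^{d-1}b_j\,\tau(y)^j\qquad\text{with }b_j\in2^{s(j)}\mathcal O .
\]

For $1\le j\le d-2$, let $w(j)$ be the least number of \emph{terms} of the form $2^au_i$ whose sum is $j$ modulo $d-1$. Multiply out the expansions of the factors of $x(y)$. The coefficient of $\tau(y)^j$ then lies in $2^{w(j)}\mathcal O$. The same holds for every vector of $\mathcal L$. So a basis matrix of $\mathcal L$ is the product of the matrix $(\tau(y)^j)$ over $\mathcal O$ and a matrix whose $j$th row is divisible by $2^{w(j)}$. Taking determinants,
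\[
\log_2D\ge\frac1d\sum_{j=1}^{d-2}w(j).
\]
To bound $w(j)$, place the $\nu$ binary digits on a cycle. A term consists of one bit, or of two bits at distance between $1$ and $r$.

\emph{The case $r=1$.} Among the representations of $j$ with $w(j)$ terms, take one with the fewest bits. Suppose two terms share a position. Then, up to a factor $2^a$, one of the identities
\[
1+1=2,\qquad1+3=4,\qquad2+3=1+4,\qquad3+3=6,\qquad3+6=1+8
\]
reduces the number of bits without adding terms, a contradiction. So the terms are disjoint, and they tile the ones of $j$. A maximal run of $l$ ones needs $\lceil l/2\rceil$ terms, which is the number of ones at odd places in the run. For uniform $j\in\{0,\dots,d-1\}$, a given digit is a one preceded by exactly $2i-2$ ones and then a zero with probability $4^{-i}$, for $1\le i\le\nu/2$. Hence $\log_2D\ge\nu\sum_{1\le i\le\nu/2}4^{-i}\ge\nu/3-1$. This is \eqref{eq:rootdet} with $\gamma_1=1/6$.

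\emph{General $r$.} Call a one of $j$ \emph{isolated} if the $r$ digits on each side of it are zeros. Let $\iota(j)$ be the number of isolated ones. Take a representation with $w=w(j)$ terms, of which $w_1$ are single bits. It has $b=2w-w_1$ bits in all.

Carry until no position is repeated. This partitions the bits into $s=s(j)$ groups, one for each one of $j$. At most $b-s$ groups contain more than one bit, and together they contain at most $2(b-s)$ bits. An isolated one arises in one of three ways:
\begin{itemize}
\item from a group with more than one bit;
\item from a term that is a single bit;
\item from a bit of a two-bit term whose other bit lies in a group with more than one bit.
\end{itemize}
Thus $\iota(j)\le3(b-s)+w_1\le3(2w-s)$, that is, $w(j)\ge s(j)/2+\iota(j)/6$. The averages of $s$ and $\iota$ over $\{0,\dots,d-1\}$ are $\nu/2$ and $\nu2^{-2r-1}$. So $\log_2D\ge\nu(1/4+4^{-r}/12)-1$, which proves \eqref{eq:rootdet}.

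\subsection{A convex set that detects the lattice}

The sum $W_n$ lies in $\Lambda=\mathcal L/\sqrt n$. This lattice has an orthogonal sublattice with spacing $h=\sqrt{d/n}\le1$. The one-dimensional standard normal density sums to at most $2/h$ over any translate of $h\mathbb Z$. Summing over cosets, the density of $G$ sums to at most $2^d/\det\Lambda$ over any translate of $\Lambda$. A ball of radius $t$ has volume at most $(t\sqrt{2\pi\ee/d})^d$. So for $t=D\sqrt{d/n}/17$,
\[
\PP\big(\dist(G,\Lambda)\le t\big)\le\big(2\sqrt{2\pi\ee}/17\big)^d\le2^{-d}.
\]

Let $A$ be the convex hull of $\{z\in\Lambda:|z|^2\le d+t^2/2\}$. Suppose $y\in A$ and $\dist(y,\Lambda)>t$. Write $y=\sum\pi_zz$ as a convex combination of these lattice points. Then
\[
|y|^2=\sum\pi_z|z|^2-\sum\pi_z|z-y|^2\le d-t^2/2 .
\]
Both $|G|^2$ and $|W_n|^2$ have mean $d$ and variance at most $2d$; for $W_n$ this uses $|x|^2=d$. Chebyshev's inequality gives
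\[
\PP(G\in A)\le2^{-d}+8d/t^4,\qquad \PP(W_n\in A)\ge1-8d/t^4 .
\]
By \eqref{eq:rootdet}, $d/t^4\le Cn^2/d^{2+2\gamma_r}$. This proves the theorem. \qed

\section{Proof of Corollary \ref{cor:test}}

Under $H_0$, the vector $\mathbf U=(U_1,\dots,U_B)$ is the normalized sum of a series in $\R^{Bd}$. That series places $x_i$ in the slot of its block and zeros elsewhere, and it satisfies our tail and dependence conditions with the same $K$ and $m$.

Let $\Gamma=\Cov(\mathbf U)$, and let $\Gamma_0$ be its block diagonal part. By Section \ref{sec:mdep}, replacing $x_i$ with $\tilde x_i$ changes $\Gamma$ by at most $1/n$ in Frobenius norm. After this replacement, only $O(Bm^2)$ pairs of indices from different blocks are correlated, and $|\E\tilde x_i\tilde x_j^\top|\le4K^2$ for all $i,j$. Hence $|\Gamma-\Gamma_0|_F\lesssim\sqrt d/n$ and $|\Gamma|\lesssim1$. In particular $\Gamma\succeq\lambda_*I/(2B)$.

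So the results of Appendix \ref{app:main} apply to $\mathbf U$, with $\ell$ replaced by a fixed power of $\ell$. This gives the bounds on $\kappa_n^*$. After standardization, the added noise has covariance $n^{-1/2}\Gamma^{-1}$. Since $d\ll n$, this dominates $\sigma^2I$ for some $\sigma^2\gg\sqrt{Bd}/n$, and further noise can only decrease total variation.

By \eqref{eq:transfer}, \eqref{eq:upper} and \eqref{eq:dmr}, the law of $(\tilde U_1,\dots,\tilde U_B)$ is within $C\kappa_n^*+L_nd/n$ of $N(0,\Gamma_0+n^{-1/2}I)$ in total variation. The latter law is invariant under the group of block sign changes. Under any such law, $\PP(\hat p\le\alpha)\le\alpha$. \qed

\end{document}
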